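\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf R}
\renewcommand{\P}{\mathrm P}
\newcommand{\Q}{\mathrm Q}
\newcommand{\E}{\mathrm E}
\newcommand{\HH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\sech}{\operatorname{sech}}

\title{The exact height of the tallest peaks of the nonlinear stochastic heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $\partial_tu=\frac\varkappa2\partial_{xx}u+\sigma(u)\dot W$, where $\dot W$ is space--time white noise. For every Lipschitz function $\sigma$, and all bounded initial data that stay away from the zeros of $\sigma$, we find the almost-sure growth of $u_t^*(R)=\sup_{|x|\le R}u_t(x)$ at a fixed time. It is given by $I(u_t^*(R))\sim\sqrt{t/\varkappa}\,\log R$, where $I$ is the Freidlin--Wentzell action, although the noise is not small. The same function governs the tail of $u_t(x)$. In particular, the lower bound $(\log R)^{1/6}$ of Conus, Joseph and Khoshnevisan improves to $(\log R)^{1/2}$ with the best constant. We also evaluate $I$ asymptotically for all regularly varying $\sigma$.
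\end{abstract}

\section{Introduction and main results}

Let $\dot W$ be space--time white noise on $\R_+\times\R$, and consider
\begin{equation}\label{she}
\frac{\partial}{\partial t}u_t(x)=\frac\varkappa2\frac{\partial^2}{\partial x^2}u_t(x)+\sigma(u_t(x))\dot W(t,x).
\end{equation}
Here $\varkappa>0$, the function $\sigma:\R\to\R$ is Lipschitz, and $u_0$ is bounded, measurable and nonrandom. Write $p_t$ for the $N(0,t)$ density. By \cite{Walsh}, there is a unique mild solution,
\[
u_t(x)=(p_{\varkappa t}*u_0)(x)+\int_{(0,t)\times\R}p_{\varkappa(t-s)}(x-y)\sigma(u_s(y))\,W(\mathrm ds\,\mathrm dy),
\]
and it is continuous for $t>0$. Our subject is the behavior of
\[
u_t^*(R):=\sup_{|x|\le R}u_t(x)
\]
when $t$ is fixed and $R\to\infty$.

Conus, Joseph and Khoshnevisan \cite{CJK} studied this question when $\inf u_0>0$. Their main theorem states that $u^*_t(R)$ is a.s.\ at least of order $(\log R)^{1/6}$ if $\inf\sigma>0$. It gives the lower bound $(\log R)^\gamma$, $0<\gamma<\frac16$, if $\sigma>0$ and $\sigma(y)(\log|y|)^{1/6-\gamma}\to\infty$. They found the true order in two cases: $u_t^*(R)\asymp(\log R)^{1/2}$ if $\sigma$ is bounded away from $0$ and $\infty$, and $\log u_t^*(R)\asymp(\log R)^{2/3}$ if $\sigma$ is linear. In general they expected the rate to depend on fine properties of $\sigma$.

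The linear case is now well understood. For $\sigma(y)=y$, $\varkappa=1$ and $u_0\equiv1$, X.~Chen \cite[Theorem 1.7]{Chen} proved that
\begin{equation}\label{chen}
\lim_{R\to\infty}\frac{\log u^*_t(R)}{(\log R)^{2/3}}=\frac34\Big(\frac{2t}3\Big)^{1/3}\qquad\text{a.s.},
\end{equation}
and Pu \cite{Pu} recently obtained the exact asymptotics of the spatial minimum. Both proofs depend on linearity. For sublinear and eventually concave $\sigma$, L.~Chen and Xia \cite{CX} proved upper bounds on $u_t^*(R)$, and left lower bounds open.

We answer the question for every $\sigma$, in terms of a deterministic control problem. Fix $a\in\R$ with $\sigma(a)\ne0$. For $h\in L^2([0,1]\times\R)$, let $v^h$ be the bounded mild solution of
\begin{equation}\label{skel}
\partial_sv=\tfrac12\partial_x^2v+\sigma(v)h,\qquad v_0\equiv a,
\end{equation}
and define
\[
I(\lambda):=\inf\big\{\tfrac12\|h\|_{L^2}^2:\ v_1^h(0)\ge\lambda\big\}.
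\]
Let $b$ be the first zero of $\sigma$ to the right of $a$, with $b:=\infty$ if there is none. We will see that $I$ is an increasing homeomorphism of $[a,b)$ onto $[0,\infty)$.

\begin{theorem}\label{main}
Suppose that $\sigma$ has no zero in $[\inf u_0,\sup u_0]$, and let $a$ be any point of this interval. Then for every $t>0$, almost surely,
\begin{equation}\label{law}
I\big(u_t^*(R)\big)=\sqrt{t/\varkappa}\,\log R+O\big((\log R)^{79/80}\big)\qquad\text{as }R\to\infty.
\end{equation}
Moreover, uniformly in $x\in\R$,
\begin{equation}\label{tail}
\log\P\{u_t(x)\ge\lambda\}=-\sqrt{\varkappa/t}\,I(\lambda)+O\big(I(\lambda)^{79/80}\big)\qquad\text{as }\lambda\uparrow b.
\end{equation}
\end{theorem}

No smoothness, monotonicity, or regularity of growth is asked of $\sigma$. The condition on zeros cannot be dropped, since $u$ is constant when $u_0$ is a constant zero of $\sigma$. If $b<\infty$, then \eqref{law} gives the speed at which $u^*_t(R)$ approaches $b$. Applied to $-u$, the theorem also describes the spatial minimum.

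An explicit control (Lemma \ref{phi}) shows that
\begin{equation}\label{simple}
I(\lambda)\le\frac{\sqrt\pi}2\,\frac{(\lambda-a)^2}{\min_{[a,\lambda]}\sigma^2}.
\end{equation}
Inserting this in \eqref{law} improves both parts of the main theorem of \cite{CJK}.

\begin{corollary}
Suppose $\sigma>0$ on $\R$, and fix $t>0$. The following hold a.s.

(1) If $\inf\sigma\ge\eps_0>0$, then $\liminf_{R\to\infty}u_t^*(R)/\sqrt{\log R}\ge\eps_0\,(4t/(\pi\varkappa))^{1/4}$.

(2) If $\sigma(y)(\log y)^\beta\to\infty$ as $y\to\infty$ for some $\beta>0$, then $u_t^*(R)(\log\log R)^\beta/\sqrt{\log R}\to\infty$.
\end{corollary}

Part (1) is an equality for $\sigma\equiv\eps_0$. When $\sigma$ behaves regularly at infinity, $I$ can be computed. Put
\[
\Psi(\lambda):=\int_{a\vee1}^\lambda\frac{y^{1/3}}{\sigma(y)^{4/3}}\dd y .
\]

\begin{theorem}\label{explicit}
Suppose $\sigma>0$ on $[a,\infty)$, and let $\lambda\to\infty$.

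(1) If $\sigma(y)\asymp\sigma(y')$ uniformly for large $y$ and $y\le y'\le2y$, then $I(\lambda)\asymp\Psi(\lambda)^{3/2}$.

(2) If $\sigma$ is regularly varying of index $1$, then $I(\lambda)\sim\frac{4\sqrt2}3\Psi(\lambda)^{3/2}$.

(3) If $\sigma$ is regularly varying of index $\alpha\in(-\infty,1)$, then $I(\lambda)\sim c_\alpha\lambda^2/\sigma(\lambda)^2$. The constant $c_\alpha\in(0,\infty)$ depends only on $\alpha$, and $c_0=\sqrt\pi/2$.
\end{theorem}

Part (1) covers every positive, eventually concave $\sigma$. For Lipschitz coefficients and white noise, it therefore supplies the lower bounds asked for in \cite{CX}, together with matching upper bounds. As examples of the other two parts, a.s.,
\begin{align*}
\sigma(y)\sim y^\alpha,\ \alpha<1:&\qquad u_t^*(R)\sim\big(c_\alpha^{-1}\sqrt{t/\varkappa}\,\log R\big)^{1/(2-2\alpha)};\\
\sigma(y)\sim y(\log y)^{-\beta},\ \beta\ge0:&\qquad\log u_t^*(R)\sim\Big[\Big(\frac34+\beta\Big)\Big(\frac{2t}{3\varkappa}\Big)^{1/3}(\log R)^{2/3}\Big]^{3/(3+4\beta)}.
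\end{align*}

\begin{remark}
The function $I$ is the Freidlin--Wentzell rate function for \eqref{she} with vanishing noise; see \cite{Sowers,LT} for such large deviation principles and \cite{GLT} for the linear variational problem. For the KPZ equation, physicists have argued that this rate also describes the far tails at a fixed time \cite{MKV}. Equation \eqref{tail} proves this for every Lipschitz $\sigma$. We do not claim that the exponent $79/80$ is optimal. For $\alpha\neq0$ we have only a variational description of $c_\alpha$.
\end{remark}

The difficulty in Theorem \ref{main} is that a control of norm $A$ can amplify a perturbation by a factor $\exp(cA^{4/3})$. Thus $u$ cannot be treated as a small perturbation of $v^h$. We use instead an exact formula for $u-v^h$ in terms of a positive solution $q$ of a linear backward equation. The energy identity for Burgers' equation controls $(\log q)''$ polynomially in $A$.

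For the upper tail estimate, we deduce that all relevant $q$ form a family of metric entropy $o(A^2)$. Dudley's chaining \cite{Dudley} then bounds the noise against all of them at once. This is in the spirit of the low-complexity approach to nonlinear large deviations \cite{CD,Eldan}. For the lower tail estimate, we construct a nonrandom control and a damping rate for which the tilted equation has a subsolution near the optimal path. This uses Nash's inequality \cite{Nash} and the factorization method \cite{DKZ}. The passage from tails to peaks follows the localization strategy of \cite{CJK}.

We use the following notation. Let $\HH:=\partial_s-\frac12\partial_x^2$ and $L:=1+\mathrm{Lip}_\sigma$. For points $\zeta=(s,x)$ and $\zeta'=(s',x')$ with $s'<s$, we put
\[
\tau:=s-s',\qquad T:=1-s,\qquad T':=1-s',\qquad o:=(1,0).
\]
Primes on functions denote $x$-derivatives. The norms of $L^2([0,1]\times\R)$, $L^2(\R)$ and $L^\nu(\P)$ are $\|\cdot\|$, $|\cdot|_2$ and $\|\cdot\|_\nu$. Let $\sigma[y,z]:=(\sigma(y)-\sigma(z))/(y-z)$; on the diagonal this is $\sigma'(y)$ if it exists, and $0$ otherwise. The parameter $A$ is always large, and
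\[
D:=[0,1]\times[-A,A],\qquad\eps:=e^{-A^{3/2}},\qquad M:=e^{A^{8/5}}.
\]
Constants $c,C$ may change from line to line and never depend on $A$.

\section{The comparison principle and a reduction}

The field $u_{ts}(\sqrt{\varkappa t}\,x)$ solves \eqref{she} with $\varkappa=1$ and coefficient $(t/\varkappa)^{1/4}\sigma$. This change multiplies $I$ by $\sqrt{\varkappa/t}$. So we assume from now on that $t=\varkappa=1$.

For $V\in L^2([0,1]\times\R)$, the Green function of $\HH-V$ is
\[
\Gamma_V(\zeta;\zeta')=p_\tau(x-x')\,\E\exp\int_{s'}^sV(r,B_r)\dd r,
\]
where $B$ is a Brownian bridge from $\zeta'$ to $\zeta$. It is positive and increases with $V$. In particular, bounded sub- and supersolutions of \eqref{skel} can be compared. We write $q_V(\zeta):=\Gamma_V(o;\zeta)$, so that $q_0(\zeta)=p_T(x)$.

\begin{lemma}\label{green}
We have
\[
e^{-\tau^{1/4}\|V\|}\le\frac{\Gamma_V}{\Gamma_0}\le\min\Big\{2e^{2\|V\|^{4/3}},\ \frac1{(1-\tau^{1/4}\|V\|)_+}\Big\}.
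\]
The ratio depends continuously on $V\in L^2$, uniformly in $(\zeta,\zeta')$.
\end{lemma}

\begin{proof}
The occupation density of the bridge has squared $L^2$ norm $\sqrt{\pi\tau}/2$. Hence $\E\int|V(r,B_r)|\dd r\le\tau^{1/4}\|V\|$. Jensen's inequality gives the lower bound. By the Markov property, the $n$th moment of this integral is at most $n!(\tau^{1/4}\|V\|)^n$, which gives the second upper bound.

For the first, cut $[s',s]$ into intervals of length $\tau_j$ on each of which, except the last, $\tau_j^{1/4}\|V\|_{L^2(j\text{th slab})}=\frac12$. By H\"older's inequality there are at most $1+(2\|V\|)^{4/3}$ intervals. Each contributes a factor of at most $2$. Continuity follows from these bounds, $|e^y-e^z|\le|y-z|(e^y+e^z)$, and the Cauchy--Schwarz inequality.
\end{proof}

Since $\HH(v^h-a)=\sigma[v^h,a]h\,(v^h-a)+\sigma(a)h$, the lemma shows that
\begin{equation}\label{vbound}
|v^h|\le C\exp(C\|h\|^{4/3}).
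\end{equation}
Similarly,
\begin{equation}\label{diff}
v^{g+k}(o)-v^g(o)=\int q_V\,\sigma(v^g)\,k,\qquad V=\sigma[v^{g+k},v^g]\,(g+k).
\end{equation}
Define $\Phi(r):=\sup\{v^h(o):\|h\|\le r\}$.

\begin{lemma}\label{phi}
The function $\Phi$ is an increasing homeomorphism of $[0,\infty)$ onto $[a,b)$, so that $I=\frac12(\Phi^{-1})^2$. The bound \eqref{simple} holds for $a\le\lambda<b$, and
\begin{equation}\label{gap}
\Phi(r+1)\ge\Phi(r)+e^{-Cr}\qquad(r\ge1).
\end{equation}
\end{lemma}

\begin{proof}
Continuity follows from \eqref{vbound} and \eqref{diff}. Let $\HH v=\sqrt\pi(\lambda-a)q_0$ with $v_0=a$. Then $a\le v\le v(o)=\lambda$. The control $h=\HH v/\sigma(v)$ proves \eqref{simple}, because $\|q_0\|^2=\pi^{-1/2}$. Hence $\Phi(r)>a$ for $r>0$, and $\Phi(\infty)\ge b$. If $b<\infty$, then $w=b-v^h$ solves $\HH w=Vw$ with $|V|\le L|h|$, so $\Phi(r)\le b-(b-a)e^{-Lr}$.

Finally, if $\|g\|\le r$, then $v^g(o)-a\le r\|q_0\sigma(v^g)\|$. In \eqref{diff}, take $k$ to be the positive multiple of $q_0\sigma(v^g)$ with norm $r'$. This yields
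\[
\Phi(r+r')\ge\Phi(r)+r'e^{-L(r+r')}(\Phi(r)-a)/r,
\]
which proves strict monotonicity and \eqref{gap}.
\end{proof}

By \eqref{gap}, an error of size $A^C\eps$ in a value $\Phi(r)$ with $r\le3A$ can be absorbed by changing $r$ by $1$. We do this without further comment.

Next we record the form of Mueller's comparison principle \cite{Mueller} that we need. The argument is the standard one; compare \cite{DP}.

\begin{lemma}\label{comp}
Let $\beta$ be bounded and predictable. Let $\mu$ be predictable, with $0\le\mu\le\bar\mu$ for a nonrandom $\bar\mu\in L^2+L^\infty$. If $X_0\ge0$ is bounded, then the mild solution of $\HH X=\beta X\dot W+\mu$ is nonnegative.
\end{lemma}

\begin{proof}
Project the noise in space onto the first $n$ elements of an orthonormal basis of $L^2(\R)$ that consists of bounded functions. Call the resulting solution $X^n$. It\^o's formula for $\int(X^n_-)^2\sech x\dd x$ and Gronwall's inequality show that $X^n\ge0$. By the Walsh isometry,
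\[
\E|X-X^n|^2(\zeta)\le r_n(\zeta)+C\int\Gamma_0(\zeta;\zeta')^2\,\E|X-X^n|^2(\zeta')\dd\zeta',
\]
where $r_n\to0$ boundedly and pointwise. Iteration gives $X^n(\zeta)\to X(\zeta)$ in $L^2(\P)$.
\end{proof}

In particular, $u$ lies between the solutions that start from the constants $\inf u_0$ and $\sup u_0$. The next lemma shows that the choice of constant does not matter.

\begin{lemma}\label{init}
If $a<a'$ and $\sigma$ has no zero in $[a,a']$, then $\Phi_a(A)\le\Phi_{a'}(A)\le\Phi_a(A+C\sqrt A)$.
\end{lemma}

\begin{proof}
The first inequality is comparison. For the second, let $\eta:=A^{-1/2}$. Let $\chi$ be smooth, with $\one_{[-A,A]}\le\chi\le\one_{[-A-1,A+1]}$ and $|\chi''|\le C$. On $[0,\eta]$ prescribe $v=a+(a'-a)s\chi/\eta$. The control $\HH v/\sigma(v)$ has squared norm at most $CA^{3/2}$.

On $[\eta,1]$ use the parabolic rescaling of any control $g$ with $\|g\|\le A$. Its squared norm is $(1-\eta)^{-1/2}\|g\|^2\le A^2+CA^{3/2}$. Since $v_\eta=a'$ on $[-A,A]$, Lemma \ref{green} shows that $v(o)$ differs from the value $v^g(o)$ for the initial state $a'$ by at most $C\exp(CA^{4/3}-A^2/2)\le\eps$.
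\end{proof}

Thus changing $a$ changes $I$ by $O(I^{3/4})$, and we may assume that $u_0\equiv a$. The field $u$ is then stationary in $x$.

\section{Localization}

Truncate $\sigma$ at $\pm M$ and mollify it. This gives a smooth $\sigma_A$ with
\[
|\sigma_A|\le M,\qquad|\sigma_A'|\le L,\qquad|\sigma-\sigma_A|\le(1+\sigma^2)/M.
\]
Let $U$ solve $\HH U=\sigma_A(U)\one_D\dot W$ with $U_0=a$. Define $\Phi_A$ as we defined $\Phi$, but with the coefficient $\sigma_A$ and controls supported in $D$.

\begin{lemma}\label{loc}
We have $|\Phi_A(r)-\Phi(r)|\le\eps$ for $r\le2A$. Also,
\[
\P\{|u(o)-U(o)|>\eps\}\le e^{-A^2},\qquad
\P\Big\{\sup_{0\le x<y\le1}\frac{|u_1(x)-u_1(y)|}{|x-y|^{1/4}}>\frac1\eps\Big\}\le e^{-A^2}.
\]
\end{lemma}

\begin{proof}
Compare $v^h$ with the solution for $\sigma_A$ and $h\one_D$, where $\|h\|\le2A$. The difference solves a linear equation with a potential of norm at most $2LA$ and source $(\sigma-\sigma_A\one_D)(v^h)h$. By Lemma \ref{green} and \eqref{vbound}, its value at $o$ is at most $e^{CA^{4/3}}(M^{-1}+e^{-A^2/4})\le\eps$ in absolute value.

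For the other claims we use the weighted norms of \cite{FK}. For $\nu\ge2$ and $\mu\ge0$, put
\[
\mathcal M(Z):=\sup_{s,x}e^{-(\mu^2/2+C_0\nu^2)s-\mu|x|}\|Z(s,x)\|_\nu .
\]
The Burkholder--Davis--Gundy inequality gives $\|\int fZ\dd W\|_\nu^2\le4\nu\int f^2\|Z\|_\nu^2$ for nonrandom $f$. Also $\int p_\tau(y)^2e^{2\mu|y|}\dd y\le\tau^{-1/2}e^{\mu^2\tau}$. So if $C_0$ is large, stochastic convolution with the heat kernel has $\mathcal M$-norm at most $1/(2L)$.

With $\mu=0$ we obtain $\|u\|_\nu\le e^{C\nu^2}$. We also find that replacing $\sigma$ by $\sigma_A$ changes $u(o)$ by at most $e^{C\nu^2}/M$ in $L^\nu(\P)$. With $\mu=A$ we find that switching off the noise outside $D$ causes a further change of at most $Me^{C\nu^2-A^2/2}$.

Lastly, $\|u_1(x)-u_1(y)\|_\nu\le e^{C\nu^2}|x-y|^{1/2}$. By Kolmogorov's theorem, the H\"older seminorm above has $L^\nu(\P)$ norm at most $e^{C\nu^2}$ for $\nu\ge8$. Both probability bounds now follow from Chebyshev's inequality with $\nu=A^{2/3}$.
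\end{proof}

\section{The adjoint equation}

Write $q_V=q_0e^{H}$, where $H=H_V$. As a function of $(T,x)$, it satisfies
\begin{equation}\label{hj}
\partial_TH=\tfrac12H''-\frac xTH'+\tfrac12(H')^2+V.
\end{equation}
Call $V$ \emph{regular} if it is H\"older continuous with compact support in the interior of $D$. In that case $H$ is a classical solution, it vanishes for small $T$, and $H,H',H''$ have Gaussian decay in $x$. This justifies the integrations by parts below.

\begin{lemma}\label{energy}
Let $H$ and $\hat H$ be decaying solutions of \eqref{hj}, with potentials $V$ and $\hat V$, on some time interval. Then $\phi:=H-\hat H$ satisfies
\begin{equation}\label{en}
\frac{\mathrm d}{\mathrm dT}|\phi'|_2^2+\frac12|\phi''|_2^2\le\frac12\big(3|\phi|_\infty|H''|_2+2|V-\hat V|_2\big)^2.
\end{equation}
In particular, for regular $V$,
\begin{equation}\label{burgers}
\sup_T|H_V'|_2\le2\|V\|,\qquad\|H_V''\|\le2\|V\|.
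\end{equation}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{phieq}
\partial_T\phi=\tfrac12\phi''+\Big(H'-\frac xT-\tfrac12\phi'\Big)\phi'+V-\hat V.
\end{equation}
Multiply by $-2\phi''$ and integrate. The cubic term vanishes, and
\[
\frac{\mathrm d}{\mathrm dT}|\phi'|_2^2+|\phi''|_2^2+\frac1T|\phi'|_2^2=\int H''(\phi')^2-2\int(V-\hat V)\phi''.
\]
Since $\int(\phi')^4=-3\int\phi(\phi')^2\phi''$, we have $|(\phi')^2|_2\le3|\phi|_\infty|\phi''|_2$. This gives \eqref{en}. For \eqref{burgers}, apply \eqref{en} to the pair $(0,H_V)$.
\end{proof}

The next lemma is the key to the upper tail estimate. What matters is that the power of $A$ and the power of $1/\delta$ are both less than $2$.

\begin{lemma}\label{entropy}
For $0<\delta\le\frac12$ there is a family of at most $\exp\{CA^{7/4}\delta^{-3/2}\log(A/\delta)\}$ Borel functions with the following property. Whenever $V$ is supported in $D$ and $\|V\|\le2LA$, some member $\hat H$ satisfies $\sup|H_V-\hat H|\le2\delta$.
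\end{lemma}

\begin{proof}
By density and Lemma \ref{green}, we may assume that $V$ is regular. Put
\[
T_0:=c(\delta/A)^4,\qquad\Delta:=c'(\delta/A)^{14},\qquad T_j:=T_0+j\Delta.
\]
Here $c$ is so small that $|H|\le\delta$ for $T\le T_0$ (Lemma \ref{green}), and $c'$ is a small constant chosen below. Let $\ell\le1$ be a multiple of $\Delta$ with $\ell^2\asymp\delta A^{-1/2}$.

Set $\hat H:=0$ for $T\le T_0$. Between the times $T_j$, let $\hat H$ solve \eqref{hj} with zero potential. At those times we correct $\hat H$ by finitely many tent functions. We show by induction that, after the corrections at $T_j$, the error $\phi:=H-\hat H$ satisfies
\begin{equation}\label{inv}
|\phi|\le\delta\ \text{ on }[-A,A],\qquad|\phi|\le\tfrac32\delta\ \text{ on }\R.
\end{equation}
This is true for $j=0$. Choose a smooth $\omega$ with $\one_{[-2A,2A]}\le\omega\le\one_{[-3A,3A]}$ and $|\omega'|+|\omega''|\le C/A$, and define
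\[
J:=|\phi'|_2^2+40\,\ell^{-2}\int\omega\phi^2.
\]
By \eqref{burgers}, $J(T_0)\le CA^2$.

\emph{Step 1: growth of $J$.} Suppose $|\phi|\le2\delta\le1$. By \eqref{phieq}, after dropping the nonpositive term $-\int\omega(1+\phi)(\phi')^2$,
\[
\frac{\mathrm d}{\mathrm dT}\int\omega\phi^2\le\int\phi^2\Big(\frac{\omega''}2+\frac{(x\omega)'}T-(\omega H')'\Big)+2\int\omega V\phi .
\]
By \eqref{burgers}, the time integral of the positive part of the right side is at most
\[
C\delta^2A\log(1/T_0)+C\delta A^{3/2}\le C\delta A^{3/2}.
\]
Together with \eqref{en}, this shows that the total increase of $J+\frac12\int_{T_0}^T|\phi''|_2^2$ between corrections is at most $CA^2$. Corrections will only decrease $J$. So $|\phi'|_2\le CA$, and for small $c'$ the function $\phi$ varies by at most $\delta/10$ over a distance $\Delta$.

\emph{Step 2: corrections.} Suppose that at time $T_j$ we have $|\phi|\le\frac32\delta$ on $\R$, but $|\phi|>\delta$ somewhere in $[-A,A]$. Then there is $x_0\in\Delta\mathbf Z\cap[-A,A]$ with, say, $\phi(x_0)\ge0.9\delta$; the other sign is symmetric. Walk from $x_0$ along $\Delta\mathbf Z$ in each direction. Stop at the first point where $\phi\le0.4\delta$, or at distance $\ell$. Between the two stopping points $x_\pm$ we have $\phi\ge0.3\delta$.

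Let $\psi$ be the tent on $[x_-,x_+]$ with height $\delta/4$ at $x_0$, and add $\psi$ to $\hat H$. Then $|\phi|$ does not increase at any point. With $d:=x_+-x_0$, the change in $\int_{x_0}^{x_+}(\phi')^2$ is
\[
\frac{\delta^2}{16d}+\frac\delta{2d}\big(\phi(x_+)-\phi(x_0)\big).
\]
If $\phi(x_+)\le0.4\delta$, this is at most $-3\delta^2/(16\ell)$. Otherwise $d=\ell$ and it is at most $\delta^2/\ell$. In that case the second term of $J$ decreases on $[x_0,x_+]$ by at least
\[
40\ell^{-2}\int_{x_0}^{x_+}\phi\psi\ge\frac{3\delta^2}{2\ell}.
\]
The same applies on the left. So each correction lowers $J$ by at least $\delta^2/(3\ell)$. We repeat until \eqref{inv} holds. If $\mathcal N$ corrections have been made up to time $T$, and $|\phi|\le2\delta$ so far, then
\begin{equation}\label{budget}
J(T)+\frac12\int_{T_0}^T|\phi''|_2^2+\frac{\mathcal N\delta^2}{3\ell}\le CA^2 ,
\end{equation}
with $C$ independent of $c'$.

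\emph{Step 3: the induction.} Assume \eqref{inv} at $T_j$. Let $T_*\le T_{j+1}\wedge1$ be maximal such that $|\phi|\le2\delta$ on $[T_j,T_*)$. We use \eqref{budget}, \eqref{burgers} and $|H'|_\infty^2\le|H'|_2|H''|_2$. They show that every term on the right of \eqref{phieq} has norm at most $CA^6\delta^{-4}$ in $L^2((T_j,T_*)\times[-A,A])$.

Thus $f:=\phi(T)-\phi(T_j)$ has norm at most $CA^6\delta^{-4}\sqrt\Delta$ in $L^2[-A,A]$, while $|f'|_2\le CA$. Interpolation gives $|f|\le\delta/2$ on $[-A,A]$ if $c'$ is small. Hence $|\phi|\le\frac32\delta$ there. Outside $[-A,A]$, equation \eqref{phieq} has no source, so the maximum principle gives the same bound. Therefore $T_*=T_{j+1}\wedge1$, and Step 2 applies again.

By \eqref{budget}, $\mathcal N\le CA^{7/4}\delta^{-3/2}$. The function $\hat H$ is determined by the list of corrections. Each is specified by a grid time, three grid points and a sign, for which there are at most $(CA/\Delta)^4$ choices.
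\end{proof}

For the lower tail estimate we need the following kernel bounds.

\begin{lemma}\label{kernel}
Let $V$ be regular and $Q\ge|V|+|H_V''|$. Then $\rho(\zeta;\zeta'):=q_V(\zeta)\Gamma_{-Q}(\zeta;\zeta')/q_V(\zeta')$ satisfies
\[
\int\rho\dd x\le1,\qquad\int\rho\dd x'\le\frac{T'}T,\qquad\int\rho^2\dd x\le\Big(\frac{T'}{T\tau}\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
By monotonicity we may take $Q=|V|+|H''|$. The first bound follows from $\Gamma_{-Q}\le\Gamma_V$ and the Chapman--Kolmogorov equation.

Put $\Theta:=\log q_V$, so that $\Theta''=H''-1/T$. Direct computation shows that $\psi:=1/(Tq_V)$ solves $\HH\psi=(V+H'')\psi$. Since $\psi>0$ and $V+H''\ge-Q$, the Feynman--Kac formula and Fatou's lemma give $\int\Gamma_{-Q}(\zeta;\zeta')\psi(\zeta')\dd x'\le\psi(\zeta)$. This is the second bound.

As a function of $\zeta$, the kernel solves $\partial_s\rho=\frac12\rho''-(\Theta'\rho)'-(Q+V)\rho$. Hence
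\[
\frac{\mathrm d}{\mathrm ds}|\rho|_2^2=-|\rho'|_2^2-\int\big(\Theta''+2Q+2V\big)\rho^2\le-|\rho'|_2^2+\frac{|\rho|_2^2}T.
\]
By Nash's inequality and the first bound, $|\rho'|_2^2\ge|\rho|_2^6$. So $F:=T|\rho|_2^2$ satisfies $\mathrm dF/\mathrm ds\le-F^3/T^2$. Therefore $F^{-2}\ge2(1/T-1/T')=2\tau/(TT')$, which gives the third bound.
\end{proof}

\section{Tail probability estimates}

In this section $\sigma$ stands for $\sigma_A$, also in the definitions of $v^h$ and $\sigma[\cdot,\cdot]$. In particular, $\sigma[\cdot,\cdot]$ is smooth.

\subsection{An upper-tail estimate}

\begin{proposition}\label{upper}
There is $A'\le A+CA^{17/18}$ such that
\[
\P\{U(o)>\Phi_A(A')+2A'\eps\}\le CA^3e^{-A^2/2}.
\]
\end{proposition}

\begin{proof}
Let $Z:=\sigma(U)\one_D$. For nonrandom $f$, put $X(f):=\int fZ\dd W$ and $S(f):=\|fZ\|$. The exponential martingale inequality gives $\P\{X(f)>yr,\ S(f)\le r\}\le e^{-y^2/2}$. If $|f|\le e^{CA^{4/3}}q_0$, then $S(f)\le M^2$. Letting $r$ run through the numbers $\eps(1+1/A)^j$, we obtain
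\begin{equation}\label{selfnorm}
\P\big\{X(f)>y(1+1/A)(S(f)+\eps)\big\}\le A^3e^{-y^2/2}.
\end{equation}

Let $\mathcal V$ be the ball of radius $2LA$ in $L^2(D)$, and let $\delta_j:=2^{-j}A^{-1/18}$. By Lemma \ref{entropy}, we can assign to each $V\in\mathcal V$ functions $f_j$ with $|\log(f_j/q_V)|\le2\delta_j$. Here $f_j$ ranges over a set of at most $e^{n_j}$ elements, where $n_j:=CA^{9/5}\delta_j^{-8/5}$. Note that $|f_j-f_{j-1}|\le C\delta_jq_V$.

Apply \eqref{selfnorm} to every possible $f_0$, with $y_0^2:=A^2+2n_0$. For $j\ge1$, apply it to every possible $(f_j-f_{j-1})/\delta_j$, with $y_j^2:=A^2+6n_j$. The exceptional events have total probability at most $CA^3e^{-A^2/2}$. Moreover,
\[
y_0\le A+CA^{8/9},\qquad\sum_{j\ge1}\delta_jy_j\le CA^{17/18}.
\]
For fixed $V$, we have $X(f_j)\to X(q_V)$ in $L^2(\P)$. So, a.s.\ off the exceptional events,
\begin{equation}\label{width}
X(q_V)\le A'\,(S(q_V)+\eps),\qquad A':=A+CA^{17/18},
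\end{equation}
for all $V$ in a countable dense subset of $\mathcal V$. With $N:=U-a$, the stochastic Fubini theorem gives
\[
X(q_V)=N(o)+\int q_VVN .
\]
We take this as the definition of $X(q_V)$ for all $V\in\mathcal V$. It is pathwise continuous in $V$, so \eqref{width} extends to all of $\mathcal V$.

Now fix an outcome for which \eqref{width} holds. On the ball of radius $A'$ in $L^2(D)$, consider the map
\[
g\longmapsto\frac{A'\,q_VZ}{S(q_V)+\eps},\qquad V:=\sigma[U,v^g]\,g\in\mathcal V.
\]
It is continuous, and its range is relatively compact by Lemma \ref{entropy}. By Schauder's theorem it has a fixed point $g$. The function $w:=a-v^g$ satisfies $w+N=U-v^g$ and
\[
\HH w=-\sigma(v^g)g=Vw+VN-Zg.
\]
Therefore
\[
U(o)-v^g(o)=X(q_V)-\int q_VZg\le A'(S(q_V)+\eps)-\frac{A'S(q_V)^2}{S(q_V)+\eps}\le2A'\eps.
\]
Since $v^g(o)\le\Phi_A(A')$, the proposition follows.
\end{proof}

\subsection{A lower-tail estimate}

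We first find a nonrandom envelope for a damped stochastic convolution. Let $K:=\sqrt A$, and let $Q\ge K$ satisfy $Q-K\in L^2$. For a bounded Borel function $z\ge0$ supported in $D$, define
\begin{align*}
\bar Y(\zeta)^2&:=\int\tau^{-1/4}\,\Gamma_{-Q}(\zeta;\zeta')^2z(\zeta')^2\dd\zeta',\\
(\mathcal T_Qz)(\zeta)&:=C_1A^{1/40}\,\big\|\tau^{-7/8}\,\Gamma_{-Q}(\zeta;\zeta')\,\bar Y(\zeta')\,\varpi(x')\big\|_{L^{40/39}(\mathrm d\zeta')}.
\end{align*}
Here $\varpi(x):=\exp\{(|x|-2A)_+\}$, and $C_1$ is a large constant. The operator $\mathcal T_Q$ is monotone and sublinear. Because $\Gamma_{-Q}\le\Gamma_0$, we have
\begin{equation}\label{crude}
\bar Y\varpi\le Ce^{-x^2/16}\sup z\quad(|x|\ge2A),\qquad\mathcal T_Qz\le CA^{1/40}\sup z.
\end{equation}
For the same reason, $\sup e^{-\gamma s}\,\mathcal T_Q(e^{\gamma s}\one_D)\to0$ as $\gamma\to\infty$, uniformly in $Q$.

\begin{lemma}\label{envelope}
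(1) If $Z$ is predictable and $|Z|\le z$, then with probability at least $\frac34$, the field $n:=\int\Gamma_{-Q}(\cdot\,;\zeta')Z(\zeta')W(\mathrm d\zeta')$ satisfies $|n|\le\mathcal T_Qz$ a.e.

(2) Suppose $V$ is regular, $\|V\|\le LA$, $Q\ge K+|V|+|H_V''|$ and $z\le M$. Then
\[
\|q_V\mathcal T_Qz\|\le CA^{-3/80}\|q_Vz\|+\eps^2.
\]
\end{lemma}

\begin{proof}
(1) Let $Y:=\int\tau^{-1/8}\Gamma_{-Q}Z\dd W$. The factorization formula reads
\[
n(\zeta)=\frac{\sin(\pi/8)}\pi\int\tau^{-7/8}\,\Gamma_{-Q}(\zeta;\zeta')Y(\zeta')\dd\zeta'.
\]
By the Burkholder--Davis--Gundy inequality, $\|Y(\zeta)\|_{40}\le C\bar Y(\zeta)$. Hence $\E\int|Y/(\bar Y\varpi)|^{40}\le CA$, with $0/0:=0$. The claim follows from Markov's and H\"older's inequalities.

(2) Write $q=q_V$, and let $\rho$ be the kernel of Lemma \ref{kernel} for $Q-K$. Then $q(\zeta)\Gamma_{-Q}(\zeta;\zeta')=e^{-K\tau}\rho\,q(\zeta')$. Since $T'/(T\tau)=1/\tau+1/T$,
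\[
\|q\bar Y\|^2\le\|qz\|^2\sup_{T'}\int_0^{T'}\tau^{-1/4}e^{-2K\tau}\big(\tau^{-1/2}+(T'-\tau)^{-1/2}\big)\dd\tau\le CK^{-1/4}\|qz\|^2.
\]
(By rearrangement, the second term contributes no more than the first.) Put $\varphi:=q\bar Y\varpi$. By \eqref{crude} and Lemma \ref{green}, $\|\varphi\|\le CA^{-1/16}\|qz\|+\eps^3$.

Let $\theta:=1/20$, so that $\frac{39}{40}=\frac12+\frac{1-\theta}2$. The second bound of Lemma \ref{kernel} gives $\int\tau^{\theta-1}\rho\,(T/T')\dd\zeta'\le1/\theta$. So by H\"older's inequality,
\[
(q\,\mathcal T_Qz)(\zeta)^2\le CA^{1/20}\int\tau^{-7/4+(1-\theta)^2}\rho^{1+\theta}\,(T'/T)^{1-\theta}\varphi(\zeta')^2\dd\zeta'.
\]
The other two bounds give $\int\rho^{1+\theta}\dd x\le(T'/(T\tau))^{\theta/2}$. Since $-\frac74+(1-\theta)^2-\frac\theta2\ge-\frac78$,
\[
\|q\,\mathcal T_Qz\|^2\le CA^{1/20}\|\varphi\|^2\sup_{T'}\int_0^{T'}\tau^{-7/8}\Big(\frac{T'}{T'-\tau}\Big)^{39/40}\dd\tau\le CA^{1/20}\|\varphi\|^2.
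\]
This proves (2), because $\frac1{40}-\frac1{16}=-\frac3{80}$.
\end{proof}

\begin{proposition}\label{lower}
We have $\P\{U(o)\ge\Phi_A(A)-2\eps\}\ge\exp(-\frac12A^2-CA^{79/40})$.
\end{proposition}

\begin{proof}
Choose a smooth $g$, compactly supported in the interior of $D$, with $\|g\|\le A$ and $v^g(o)\ge\Phi_A(A)-\eps$.

\emph{Step 1: a deterministic fixed point.} Given a $\frac14$-H\"older function $v$ on $D$, define in turn
\begin{gather*}
V:=\sigma[v,v^g]\,g,\qquad q:=q_V,\qquad S:=\|q\sigma(v)\one_D\|,\qquad k:=A^{39/40}\,\frac{q\sigma(v)\one_D}{S+\eps^2},\\
h:=g+k,\qquad Q:=K+L|h|+|V|+|H_V''|.
\end{gather*}
The potential $V$ is regular, and $\|Q-K\|\le CA$ by \eqref{burgers}. Let $z$ be the unique bounded solution of
\[
z=\one_D\min\{M,\ |\sigma(v)|+L\,\mathcal T_Qz\}.
\]
It exists because the right side is a contraction for the norm $\sup e^{-\gamma s}|z|$ when $\gamma$ is large, uniformly in $Q$. Put $\xi:=\mathcal T_Qz$. Finally, let $\tilde v$ solve, on $[0,1]\times\R$,
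\begin{equation}\label{penal}
\HH\tilde v=\sigma(v)h-2Q\xi,\qquad\tilde v_0=a.
\end{equation}

The right side of \eqref{penal} is bounded in $L^2+L^\infty$, uniformly in $v$. So $v\mapsto\tilde v|_D$ maps a sufficiently large $\frac14$-H\"older ball into itself. This ball is compact and convex in $C(D)$.

The map is also continuous. If $v$ converges uniformly, then $V$ converges in $L^2$. By Lemma \ref{green}, $H_V$ converges uniformly and $k$ converges in $L^2$. By \eqref{en}, $H''_V$ converges in $L^2$, and hence so does $Q-K$. By Lemma \ref{green} again, $\log\Gamma_{-Q}$ converges uniformly. Therefore $z$, $\xi$ and $\tilde v$ converge uniformly.

Schauder's theorem gives a fixed point. We extend it to $[0,1]\times\R$ by $v:=\tilde v$.

\emph{Step 2: the extra control $k$ pays for the drift $-2Q\xi$.} We have $\|qz\|\le S+L\|q\xi\|$. So Lemma \ref{envelope}(2) gives
\[
\|q\xi\|\le CA^{-3/80}S+2\eps^2,\qquad\|qz\|\le2S+C\eps^2.
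\]
By \eqref{crude} and Lemma \ref{green}, $K\int_{D^c}q\xi\le\eps^2$. Hence
\[
\int qQ\xi\le\big(\|Q-K\|+K\sqrt{2A}\big)\|q\xi\|+\eps^2\le CA^{77/80}S+CA\eps^2.
\]
Now $\HH(v-v^g)=V(v-v^g)+\sigma(v)k-2Q\xi$. Since $\frac{39}{40}>\frac{77}{80}$, it follows that
\begin{equation}\label{surplus}
v(o)-v^g(o)\ge A^{39/40}(S-\eps^2)-CA^{77/80}S-CA\eps^2\ge2\|qz\|-\eps.
\end{equation}

\emph{Step 3: a random subsolution.} Let $\mathrm d\Q:=\exp(\int h\dd W-\frac12\|h\|^2)\dd\P$. Under $\Q$, the field $\dot{\tilde W}:=\dot W-h$ is a white noise. Picard iteration yields a solution of
\[
n=\int\Gamma_{-Q}Z\dd\tilde W,\qquad Z:=\sigma(v+\bar n)\one_D,\qquad\bar n:=\max\{-\xi,\min\{n,\xi\}\}.
\]
Then $\HH n=-Qn+Z\dot{\tilde W}$ and $|Z|\le z$. Because $\Gamma_{-Q}(o;\cdot)\le q$, we have $\E_\Q\,n(o)^2\le\|qz\|^2$. By Lemma \ref{envelope}(1) and Chebyshev's inequality, the event
\[
\Lambda:=\{|n|\le\xi\text{ a.e.}\}\cap\{|n(o)|\le2\|qz\|\}
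\]
has $\Q(\Lambda)\ge\frac12$. Define
\[
\mu:=2Q\xi+Q\bar n+(Z-\sigma(v))h .
\]
Since $Q\ge L|h|$, we have $0\le\mu\le4Q\xi$. Let $\hat U$ solve $\HH\hat U=\sigma(\hat U)\one_D\dot W-\mu$ with $\hat U_0=a$. Lemma \ref{comp}, applied to $U-\hat U$, gives $U\ge\hat U$.

By \eqref{penal}, $v+n$ solves the same equation as $\hat U$ up to the stopping time at which $\int_0^s\int(|n|-\xi)_+$ becomes positive. The two agree up to that time, by the Walsh isometry and Gronwall's inequality. So, by \eqref{surplus}, a.s.\ on $\Lambda$,
\[
U(o)\ge v(o)+n(o)\ge v^g(o)-\eps\ge\Phi_A(A)-2\eps.
\]
Finally, $\Q\{\int h\dd\tilde W>2\|h\|\}\le\frac14$. Therefore $\P(\Lambda)\ge\frac14\exp(-\frac12\|h\|^2-2\|h\|)$, and $\|h\|\le A+A^{39/40}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We return to the original $\sigma$. Lemma \ref{loc}, Propositions \ref{upper} and \ref{lower}, and \eqref{gap} give
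\begin{align*}
\P\{u(o)\ge\Phi(A+CA^{17/18})\}&\le CA^3e^{-A^2/2},\\
\P\{u(o)\ge\Phi(A-1)\}&\ge\exp(-\tfrac12A^2-CA^{79/40}).
\end{align*}
Since $I(\Phi(r))=r^2/2$, these bounds prove \eqref{tail}.

Apply the first bound on a grid of mesh $1/M$ in $[0,1]$, and use the H\"older estimate of Lemma \ref{loc} between grid points. This yields
\[
\P\Big\{\sup_{0\le x\le1}u_1(x)>\Phi(A+CA^{17/18})\Big\}\le\exp(-\tfrac12A^2+2A^{8/5}).
\]
Take $\frac12A^2=j+j^{9/10}$, and sum over the $O(e^j)$ unit intervals that cover $[-e^j,e^j]$. By the Borel--Cantelli lemma, a.s.\ for all large $j$, we have $u_1^*(e^j)\le\Phi(A+CA^{17/18})<b$. Thus $u_1^*(e^j)\le I^{-1}(j+Cj^{35/36})$.

For the opposite bound, take $\frac12A^2=j-C'j^{79/80}$ with $C'$ large. Consider the points $x_i:=3Ai$ in $[-e^j,e^j]$. Let $U^{(i)}$ be the localized solution whose noise is restricted to the strip centered at $x_i$. These strips are disjoint, so the $U^{(i)}_1(x_i)$ are independent copies of $U(o)$. By Proposition \ref{lower} and Lemma \ref{loc},
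\[
\P\{u_1^*(e^j)<\Phi(A-1)\}\le\exp\Big(-\frac{e^j}{3A}\,e^{-A^2/2-CA^{79/40}}\Big)+Ce^{j-A^2}.
\]
This is summable in $j$. So $I(u_1^*(e^j))\ge j-Cj^{79/80}$ for all large $j$, a.s. Monotonicity in $R$ gives \eqref{law}.\qed

\section{Proof of Theorem \ref{explicit}}

Replacing $\sigma$ by $|\sigma|$ does not change $I$, and makes $v^h$ increasing in $h$. By Lemma \ref{init}, we may take $a$ as large as we please. By scaling and translation, the least cost $\frac12\|h\|^2$ of reaching $\lambda$ somewhere within time $s$ is $I(\lambda)/\sqrt s$. Thus, in the definition of $I(\lambda)$, it is enough to consider $h\ge0$ with $a\le v^h\le\lambda$.

Put $\theta(y):=\sigma(y)/y$. It is bounded on $[a,\infty)$, so $\Psi(\lambda)\to\infty$. We use the uniform convergence theorem and Karamata's theorem for regularly varying functions \cite{BGT}.

\emph{Lower bounds in (1) and (2).} Let $I_1$ be the function $I$ for $\sigma(y)=y$ and $a=1$. By \eqref{chen} and Theorem \ref{main},
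\begin{equation}\label{lin}
I_1(e^N)\sim\tfrac{4\sqrt2}3N^{3/2}\qquad(N\to\infty).
\end{equation}
Fix $N$. Let $\lambda_j:=ae^{Nj}$ and $\theta_j:=\max_{[\lambda_j,\lambda_{j+1}]}\theta$, and suppose $\lambda_n\le\lambda<\lambda_{n+1}$. Let $v=v^h$ reach $\lambda$, and let $s_j$ be the first time at which $\sup_xv=\lambda_j$.

On $[s_j,s_{j+1}]$, let $w$ solve $\HH w=\theta_jhw$ with $w_{s_j}=\lambda_j$. There $w\ge\lambda_j$ and $v\le\lambda_{j+1}$, so $\sigma(v)-\theta_jw\le(L\vee\theta_j)|v-w|$. By comparison, $v\le w$. Thus $w$ reaches $e^N\lambda_j$, and the cost of $h$ on this time interval is at least $I_1(e^N)\theta_j^{-2}(s_{j+1}-s_j)^{-1/2}$. H\"older's inequality gives
\[
I(\lambda)\ge I_1(e^N)\Big(\sum_{j<n}\theta_j^{-4/3}\Big)^{3/2}.
\]
In case (1), take $N=1$; the sum is then comparable to $\Psi(\lambda)$. In case (2), the sum is asymptotic to $\Psi(\lambda)/N$. Let $N\to\infty$ and use \eqref{lin}.

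\emph{Upper bounds in (1) and (2).} Let $\tilde\theta(y):=\exp\int_0^1\log\theta(ye^z)\dd z$, and put
\[
\beta:=\sup_{y\ge a}\big|y\tilde\theta'(y)/\tilde\theta(y)\big|,\qquad\tilde\Psi:=\int_a^\lambda\tilde\theta(y)^{-4/3}\,\frac{\mathrm dy}y.
\]
In case (1), $\tilde\theta\asymp\theta$ and $\beta<\infty$. In case (2), $\tilde\theta\sim\theta$, and $\beta\to0$ as $a\to\infty$. Define $m(s)$ and $\ell(s)$ by
\[
\ell=\tilde\Psi^{-1/2}\,\tilde\theta(m)^{-2/3},\qquad\dot m=m/\ell^2,\qquad m(0)=a.
\]
Then $m(1)=\lambda$ and $|\ell\dot\ell|\le\beta$. For fixed $r\ge1$, let
\[
\phi(y):=\sech(\sqrt2y)\,(1-y^2/r^2)_+^3,\qquad B:=\Big(1+\beta\frac{|y\phi'|}\phi-\frac{\phi''}{2\phi}\Big)_+\one_{(-r,r)}.
\]
The function $B$ is bounded, with compact support in $(-r,r)$. The function $w:=m\phi(x/\ell)$ satisfies $\HH w\le\ell^{-2}B(x/\ell)\,w$. So it is a subsolution for the control $h:=\ell^{-2}B(x/\ell)/\theta(w)$, and $v^h(o)\ge w(o)=\lambda$. Since $\ell^{-3}\tilde\theta(m)^{-2}=\tilde\Psi^{3/2}$,
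\[
I(\lambda)\le\tfrac12|B|_2^2\;\tilde\Psi^{3/2}\,\sup_{h\ne0}\big(\tilde\theta(m)/\theta(w)\big)^2.
\]
This proves (1).

In case (2), the supremum tends to $1$ as $a\to\infty$, and $B$ tends to its value for $\beta=0$. For $\beta=0$, differentiation gives $B\le2\sech^2(\sqrt2y)+5/r^2$. Let $r\to\infty$, and note that $\frac12\int4\sech^4(\sqrt2y)\dd y=4\sqrt2/3$.

\emph{Part (3).} For $0<\epsilon<1$, let $J_\epsilon$ be the value of $I(1)$ for the initial state $\epsilon$ and the coefficient $y^\alpha$ on $[\epsilon,1]$. It increases as $\epsilon\downarrow0$. Define
\[
c_\alpha:=\lim_{\epsilon\downarrow0}J_\epsilon>0.
\]
For $\alpha=0$, the Cauchy--Schwarz inequality and \eqref{simple} give $J_\epsilon=\frac{\sqrt\pi}2(1-\epsilon)^2$.

Raising the initial state to $\epsilon\lambda$ lowers $I(\lambda)$. Also $\sigma(\lambda y)/\sigma(\lambda)\to y^\alpha$ locally uniformly on $(0,\infty)$. Hence
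\[
\liminf_{\lambda\to\infty}I(\lambda)\sigma(\lambda)^2/\lambda^2\ge c_\alpha .
\]
By Karamata's theorem, $\Psi(\lambda)\asymp(\lambda/\sigma(\lambda))^{4/3}$. So $c_\alpha<\infty$ by part (1).

It also follows that $\ell(1)\asymp1$ in the construction above. Thus, for large $\mu$, a control of cost at most $C\mu^2/\sigma(\mu)^2$ achieves $v_1\ge\mu$ on a fixed interval $[-c,c]$. Take $\mu=\epsilon\lambda$, rescale this control to a small time $\eta$, and take the maximum of $O(X/\sqrt\eta)$ translates, where $X:=\epsilon^{\alpha-1}$. For large $\lambda$, this achieves $v_\eta\ge\epsilon\lambda\one_{[-X,X]}$ at a cost of at most
\[
C\eta^{-1}\epsilon^{1-\alpha}\,\lambda^2/\sigma(\lambda)^2.
\]

Now choose $\sigma_*\ge0$ supported in $[\epsilon/2,2]$, with $\sigma_*\le y^\alpha$, equality on $[\epsilon,1]$, and Lipschitz constant at most $CX$. Let $g\ge0$, with $\frac12\|g\|^2\le c_\alpha+\eta$, steer the equation with coefficient $\sigma_*$ from $\epsilon$ to the value $1$ at $o$. By Lemma \ref{green}, changing the initial state to $\epsilon\one_{[-X,X]}$ lowers this value by at most $C\exp(CX^{4/3}-X^2/2)$. That is less than $\eta$ for small $\epsilon$.

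For large $\lambda$ we have $(1+\eta)\sigma(\lambda y)/\sigma(\lambda)\ge\sigma_*(y)$ for all $y$. So on $[\eta,1]$ we may apply the parabolic rescaling of $(1+\eta)g\lambda/\sigma(\lambda)$ and use comparison. The result is
\[
\limsup_{\lambda\to\infty}\frac{\sigma(\lambda)^2}{\lambda^2}\,I((1-\eta)\lambda)\le\frac{(1+\eta)^2}{\sqrt{1-\eta}}(c_\alpha+\eta)+\frac{C\epsilon^{1-\alpha}}\eta .
\]
Let $\epsilon\downarrow0$ and then $\eta\downarrow0$.\qed

\end{document}
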